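\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\br}{\mathbb R}
\newcommand{\bz}{\mathbb Z}
\newcommand{\bc}{\mathbb C}
\newcommand{\cl}{\mathcal L^{(1,\infty)}}
\newcommand{\dg}{d_{geo}}
\newcommand{\Trw}{\mathrm{Tr}_\omega}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Dfn}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[Thm]{Remark}
\addtocounter{section}{-1}

\begin{document}

\title[The spectral triple of the Sierpinski gasket]
{Dimension, measure and distance for the spectral triple
of the Sierpinski gasket: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Christensen, Ivan and Lapidus showed that a direct sum of Dirac
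operators on circles recovers the dimension, the complex dimensions,
the Hausdorff measure and the geodesic distance of the Sierpinski
gasket. We give a short proof of their theorem, with the exact
constants. It uses no Tauberian theorem and no information about
shortest paths. The corresponding theorem for infinite trees is
obtained along the way.
\end{abstract}

\maketitle

\section{Introduction}

\noindent On a compact spin manifold, the Dirac operator $D$ determines
the dimension through the growth of its eigenvalues, the volume through
a Dixmier trace, and the distance through its commutators with
functions. Alain Connes \cite{Co} took these three facts as definitions
for an arbitrary {\em spectral triple}, and one may therefore ask for
an operator which does the same for a fractal. Connes treated Cantor
sets, and Daniele Guido and Tommaso Isola \cite{GI1} more general
fractals in the line. For the Sierpinski gasket, Erik Christensen,
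Cristina Ivan and Michel Lapidus \cite{CIL} used the following
operator.

Let $K$ be the gasket of side $2\pi/3$. Its $n$-th approximating graph
consists of $3^n$ triangles. Regard each of them as a circle of radius
$2^{-n}$, give it the operator $-i\,d/dx+2^{n-1}$, and let $D$ be the
direct sum over all triangles of all generations. Continuous functions
$f$ on $K$ act by multiplication operators $M(f)$. Put
$\delta=\log3/\log2$, and let $\mu$ be the $\delta$-dimensional
Hausdorff measure on $K$, normalized to have mass $1$. The main theorem
of \cite{CIL} says that this is a spectral triple with the following
properties.
\begin{itemize}
\item[(i)] Its metric is the {\em geodesic distance} on $K$.
\item[(ii)] It is $s$-summable if and only if $s>\delta$. Thus its
{\em metric dimension} is the Minkowski and Hausdorff dimension of $K$.
\item[(iii)] Its {\em complex dimensions}, the poles of
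$\tr|D|^{-z}$, are $1$ and the numbers $\delta+2\pi ik/\log2$,
$k\in\bz$.
\item[(iv)] For $f\in C(K)$, the mean of $f$ over the vertices of the
$n$-th graph tends to $\int f\,d\mu$, and every Dixmier trace satisfies
\[
\Trw\bigl(M(f)|D|^{-\delta}\bigr)
=\frac{4\zeta(\delta)}{\log3}\int_K f\,d\mu .
\]
\end{itemize}

The work lies in (iv) and (i). In \cite{CIL}, the constant in (iv) is
computed by Connes' residue criterion, which rests on the
Hardy--Littlewood Tauberian theorem, and the measure is identified by
estimates on small triangles. Christensen, Ivan and Elmar Schrohe
\cite{CIS} follow the same route. The shortest treatment we know is
that of Guido and Isola \cite[Section 2]{GI2}, for a discrete analogue
of the triple. They apply the residue formula to characteristic
functions of cells and then approximate continuous functions. Here we
split $|D|^{-\delta}$ according to Fourier modes. Within one mode all
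generations contribute the same amount to the trace, so the constant
can be read off from the definition of $\Trw$. Both limits in (iv) then
follow from the convergence of the powers of one averaging operator.

For (i), the proof in \cite{CIL} uses a bi-Lipschitz comparison with
the Euclidean metric, a formula in barycentric coordinates and a case
analysis of shortest paths. Lapidus and Jonathan Sarhad \cite{LS} work
instead with geodesics which are countable concatenations of edges.
Therese-Marie Landry, Lapidus and Fr\'ed\'eric Latr\'emoli\`ere
\cite[Section 2.1]{LLL} obtain geodesics from the Hopf--Rinow theorem
and show that those joining vertices stay in the approximating graphs.
We take an arbitrary curve and cut it at the last times it leaves
certain cells. Neither geodesics nor graph metrics appear.

The ideas behind these steps are not new in isolation, and their
sources are given in Remarks \ref{credit1} and \ref{credit2}. Our
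contribution is to show that they make the other tools unnecessary.
Section 1 states the background we use, and Section 2 contains a lemma
on sums of circles. Section 3, which is not needed later, applies the
lemma to the infinite trees of \cite{CIL}. The main theorem is proved
in Section 4. No result of \cite{CIL} is assumed.

\section{Notation and preliminaries}

\noindent Let $X$ be a compact Hausdorff space, $M$ a unital
representation of $C(X)$ on a Hilbert space $H$, and $D$ a self-adjoint
operator on $H$. We put $L(f)=\|[D,M(f)]\|$ if $M(f)$ preserves
$\dom D$ and the commutator is bounded there, and $L(f)=\infty$
otherwise.

\begin{Dfn}
The data $(C(X),H,D)$ form a {\bf spectral triple} if $M$ is faithful,
$L$ is finite on a dense subset of $C(X)$, and $(I+D^2)^{-1}$ is
compact. For $s>0$ they are {\bf $s$-summable} if
$\tr(I+D^2)^{-s/2}<\infty$. The {\bf induced metric} is
\[
d_D(p,q)=\sup\{|f(p)-f(q)| : f\in C(X),\ L(f)\le1\}.
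\]
\end{Dfn}

The condition on the domain is the standard one \cite{FMR}. It is
implicit in \cite{CIL}; see Section 5.

For a compact operator $A$, let $\sigma_N(A)$ be the sum of its $N$
largest singular values. The operators with
\[
\|A\|_{1,\infty}:=\sup_{N\ge1}\frac{\sigma_N(A)}{\log(N+1)}<\infty
\]
form a Banach space $\cl$, and
$\|YAZ\|_{1,\infty}\le\|Y\|\,\|A\|_{1,\infty}\|Z\|$ for bounded $Y,Z$.
We need only the basic properties of a Dixmier trace $\Trw$
\cite[IV.2.$\beta$]{Co}. It is a bounded linear functional on $\cl$, it
vanishes on the trace class, and $\Trw(YA)=\Trw(AY)$ for bounded $Y$.
For $A\ge0$ it equals $\lim\sigma_N(A)/\log N$ whenever this limit
exists.

The Riemann zeta function $\zeta$ is meromorphic on $\bc$, has its only
pole at $1$, and has no zeros in $\mathrm{Re}\,z>1$.

Finally, the statement of the main theorem presupposes Moran's theorem
\cite[Theorem 9.3]{Fa}. If $m$ similarities of ratio $r<1$ map a
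nonempty bounded open set onto disjoint subsets of itself, then their
attractor has Hausdorff and Minkowski dimension $\log m/\log(1/r)$, and
its Hausdorff measure in this dimension is positive and finite.

\section{Sums of circle triples}

\noindent Let $D_0=-i\,d/dt+1/2$ on $L^2(\br/2\pi\bz)$. Its domain
consists of the absolutely continuous periodic functions with
derivative in $L^2$. The basis vectors $e_k(t)=e^{ikt}$, $k\in\bz$,
satisfy $D_0e_k=(k+1/2)e_k$, and for $\mathrm{Re}\,z>1$ we have
\begin{equation}\label{circle}
\sum_{k\in\bz}|k+1/2|^{-z}=2^{z+1}\sum_{k\ge0}(2k+1)^{-z}
=2(2^z-1)\zeta(z).
\end{equation}

\begin{Dfn}
Let $c_\alpha:\br\to X$ be countably many continuous $2\pi$-periodic
maps, and $(\rho_\alpha)$ a bounded family of positive numbers. The
{\bf sum of circles} with loops $c_\alpha$ and radii $\rho_\alpha$ is
given by
\[
H=\bigoplus_\alpha L^2(\br/2\pi\bz),\qquad
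D=\bigoplus_\alpha\rho_\alpha^{-1}D_0,
\]
where $M(f)$ multiplies the summand $\alpha$ by $f\circ c_\alpha$.
\end{Dfn}

\begin{Lemma}\label{sum}
Every sum of circles has the following properties.
\begin{itemize}
\item[(a)] $L(f)=\sup_\alpha\rho_\alpha^{-1}\Lip(f\circ c_\alpha)$ for
all $f\in C(X)$.
\item[(b)] It is $s$-summable if and only if $s>1$ and
$\sum\rho_\alpha^s<\infty$. In that case, for $\mathrm{Re}\,z=s$,
\[
\tr|D|^{-z}=2(2^z-1)\zeta(z)\sum_\alpha\rho_\alpha^z .
\]
\item[(c)] It is a spectral triple if it is $s$-summable for some $s$,
the loops have dense union, and the functions with $L(f)<\infty$
separate the points of $X$.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) For $g,\xi\in\dom D_0$ the product rule gives
\begin{equation}\label{leibniz}
D_0(g\xi)=gD_0\xi-ig'\xi,
\end{equation}
and $\|g'\|_\infty=\Lip(g)$. If $L(f)<\infty$, then
$g=f\circ c_\alpha$ lies in $\dom D_0$, being the image under $M(f)$ of
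the constant $1$ in the summand $\alpha$. So \eqref{leibniz} gives
$\rho_\alpha^{-1}\Lip(g)\le L(f)$. Conversely, if the supremum is
finite, then \eqref{leibniz} applies in every summand. It shows that
$M(f)$ preserves $\dom D$ and that $L(f)$ is at most the supremum.

(b) The eigenvalues $|k+1/2|/\rho_\alpha$ of $|D|$ are bounded away
from $0$, so $s$-summability means $\tr|D|^{-s}<\infty$. The sum over
$(k,\alpha)$ factors, and \eqref{circle} applies.

(c) Summability makes $(I+D^2)^{-1}$ compact, and density of the loops
makes $M$ faithful. By (a), the functions with $L(f)<\infty$ form a
unital $*$-algebra, which is dense by the Stone--Weierstrass theorem.
\end{proof}

\section{Infinite trees}

\noindent Let $\mathcal P$ be a tree with a countable set $\mathcal E$
of edges. Each edge $e$ is an interval of length $\ell(e)>0$, and we
assume $\sum\ell(e)^p<\infty$ for some $p\ge1$. Fix a vertex $u$. For
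$x\in\mathcal P$, let $x_e$ be the length of the part of $e$ lying on
the arc from $u$ to $x$. The map $x\mapsto(x_e)$ places $\mathcal P$ in
the compact subset $\prod_e[0,\ell(e)]$ of $\ell^p(\mathcal E)$. Its
closure $X$ is the $p$-parameterization of \cite{CIL}. Put
$\rho_e=\ell(e)/\pi$, and let the loop $c_e$ run along $e$ and back at
speed $\rho_e$.

\begin{Thm}[{\cite[Theorem 7.10]{CIL}}]
This sum of circles is a spectral triple for $C(X)$. It is
$s$-summable if and only if $s>1$ and $\sum\ell(e)^s<\infty$. For
$x,y\in\mathcal P$, the distance $d_D(x,y)$ is the length of the arc
from $x$ to $y$.
\end{Thm}

\begin{proof}
By Lemma \ref{sum}(a), $L(f)\le1$ means that $f$ is $1$-Lipschitz on
every edge. Along the edge $e$ only the coordinate $x_e$ varies, and it
does so at unit speed. Hence the coordinate functions, which separate
the points of $X$, have $L=1$. The first two claims now follow from
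Lemma \ref{sum}(b) and (c).

The arc from $x$ to $y$ consists of finitely many pieces of edges, the
piece of $e$ having length $|x_e-y_e|$. Thus its length is
$\sum_e|x_e-y_e|$, and this bounds $|f(x)-f(y)|$ when $L(f)\le1$. The
bound is attained by the finite sum $f(z)=\sum_e\sgn(x_e-y_e)\,z_e$.
\end{proof}

\section{The Sierpinski gasket: measure and metric}

\noindent Let $T$ be a solid equilateral triangle of side $a=2\pi/3$
with corners $v_1,v_2,v_3$, and let $F_j(x)=(x+v_j)/2$. For a word
$w=j_1\dots j_n$ in the letters $1,2,3$, of length $|w|=n\ge0$, put
$F_w=F_{j_1}\circ\dots\circ F_{j_n}$. The gasket $K\subset T$ is the
closure of $\bigcup_wF_w(\partial T)$, and $K=\bigcup_jF_j(K)$. Moran's
theorem applies with the interior of $T$ as the open set. So $K$ has
dimension $\delta$, and the probability measure $\mu$ is well defined.
We write $\mu(f)=\int f\,d\mu$.

The sets $F_w(K)$ with $|w|=n$ are the {\em $n$-cells}. The
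{\em corners} and {\em sides} of the cell $F_w(K)$ are those of
$F_w(T)$, and they lie in the cell. Let $V_n$ be the set of corners of
$n$-cells. For $i\ne j$, the triangles $F_i(T)$ and $F_j(T)$ meet only
in the point $F_i(v_j)=F_j(v_i)$. By induction on $n$ this gives:
\begin{itemize}
\item[($*$)] Distinct $n$-cells meet only in common corners. A point of
$V_0$ lies in exactly one $n$-cell, and a point of $V_n\setminus V_0$
in exactly two.
\end{itemize}
For $f\in C(K)$, let $\osc_n(f)$ be the maximum of $|f(x)-f(y)|$ over
pairs $x,y$ in a common $n$-cell. By uniform continuity,
$\osc_n(f)\to0$.

\begin{Dfn}
Let $c$ run counterclockwise around $\partial T$ at unit speed,
starting at the lower right corner. The {\bf gasket triple} is the sum
of circles with loops $c_w=F_w\circ c$ and radii $\rho_w=2^{-|w|}$,
indexed by all words $w$.
\end{Dfn}

The substitution $x=2^{-|w|}t$ in the summand $w$ identifies this with
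the triple of \cite[Section 8]{CIL} described in the introduction.
Since $c_w$ has speed $\rho_w$, Lemma \ref{sum}(a) says that, for
$f\in C(K)$,
\begin{equation}\label{sides}
L(f)\le1\iff f\text{ is $1$-Lipschitz on every side of every cell.}
\end{equation}

We begin with (ii) and (iii), where the computation is that of
\cite{CIL}.

\begin{Thm}
The gasket triple is a spectral triple, and it is $s$-summable if and
only if $s>\delta$. For $\mathrm{Re}\,z>\delta$,
\[
\tr|D|^{-z}=\frac{2(2^z-1)\zeta(z)}{1-3\cdot2^{-z}} .
\]
The right side is meromorphic on $\bc$, and its poles are exactly $1$
and the numbers $\delta+2\pi ik/\log2$, $k\in\bz$.
\end{Thm}

\begin{proof}
We have $\sum_w\rho_w^z=\sum_{n\ge0}(3\cdot2^{-z})^n$ and $\delta>1$.
The loops have dense union, and the two Cartesian coordinates satisfy
\eqref{sides}. So Lemma \ref{sum} gives everything except the list of
poles. The zeros of the denominator are the numbers
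$\delta+2\pi ik/\log2$. There the numerator is $4\zeta(z)$, which is
nonzero because $\delta>1$. The pole of $\zeta$ at $1$ survives,
because the remaining factor equals $-4$ there.
\end{proof}

We turn to (iv). Define an operator $P$ on $C(K)$ by
\[
Pf=\frac13\sum_{j=1}^3f\circ F_j,\qquad\text{so that}\qquad
P^nf=3^{-n}\sum_{|w|=n}f\circ F_w .
\]

\begin{Prop}\label{average}
For $f\in C(K)$, the functions $P^nf$ converge uniformly to the
constant $\mu(f)$. Moreover,
$|V_n|^{-1}\sum_{v\in V_n}f(v)\to\mu(f)$.
\end{Prop}

\begin{proof}
Each $F_j$ scales Hausdorff measure by $2^{-\delta}=1/3$, and the
$1$-cells overlap in a finite set. Hence $\mu\circ P=\mu$. So $P^nf$
has mean $\mu(f)$, and any two of its values differ by at most
$\osc_n(f)$. This proves the first claim. By ($*$),
\[
3^{-n}\Bigl(2\sum_{v\in V_n}f(v)-\sum_{v\in V_0}f(v)\Bigr)
=\sum_{v\in V_0}P^nf(v)\longrightarrow3\mu(f).
\]
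Thus $3^{-n}\sum_{V_n}f\to\frac32\mu(f)$, and we divide by the same
relation for $f=1$.
\end{proof}

The averages over midpoints considered in \cite[Proposition 8.6]{CIL}
are the means of $P^nf$ over the midpoints of the three sides of $T$,
so they tend to $\mu(f)$ as well.

\begin{Thm}\label{measure}
The operator $B=|D|^{-\delta}$ belongs to $\cl$. For every Dixmier
trace and every $f\in C(K)$,
\[
\tau(f):=\Trw\bigl(M(f)B\bigr)=\frac{4\zeta(\delta)}{\log3}\,\mu(f).
\]
\end{Thm}

\begin{proof}
On the summand $w$ we have $B=3^{-|w|}|D_0|^{-\delta}$. Therefore
\begin{equation}\label{modes}
B=\sum_{k\in\bz}|k+1/2|^{-\delta}A_k,
\end{equation}
where $A_k$ acts on the summand $w$ as $3^{-|w|}$ times the projection
onto $\bc e_k$. Whatever $k$ is, the nonzero eigenvalues of $A_k$ are
the numbers $3^{-n}$, $n\ge0$, with multiplicity $3^n$. So
$\sigma_N(A_k)=n$ when $N=(3^n-1)/2$, and by monotonicity
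$\sigma_N(A_k)=\log N/\log3+O(1)$. Thus the $A_k$ lie in $\cl$, have
equal norms, and satisfy $\Trw(A_k)=1/\log3$. As $\delta>1$, the series
\eqref{modes} converges absolutely in $\cl$. Hence $B\in\cl$, the
functional $\tau$ is bounded on $C(K)$, and by \eqref{circle}
\[
\tau(1)=\frac{2(2^\delta-1)\zeta(\delta)}{\log3}
=\frac{4\zeta(\delta)}{\log3}.
\]

Let $S_j$ be the isometry of $H$ which carries each summand $w$
identically onto the summand $jw$. Since $c_{jw}=F_j\circ c_w$,
\[
M(f)B=R+\frac13\sum_{j=1}^3S_j\,M(f\circ F_j)B\,S_j^*,
\]
where $R$ is the part of $M(f)B$ on the summand of the empty word. By
\eqref{circle}, $R$ is of trace class. Applying $\Trw$ and using
$S_j^*S_j=I$, we get $\tau(f)=\tau(Pf)$. Proposition \ref{average} now
gives $\tau(f)=\lim_n\tau(P^nf)=\mu(f)\tau(1)$.
\end{proof}

\begin{rem}\label{credit1}
The first half of this proof is an instance of the known identity
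$\Trw(A\otimes C)=\Trw(A)\tr(C)$ for $C$ of trace class; see
\cite{ASZ}. The iteration of $P$ is Hutchinson's argument \cite{Hu} for
the uniqueness of self-similar measures. Identifying the measure of a
triple by its homogeneity goes back to \cite{GI1}. It was suggested for
the gasket in \cite[Remark 8.8]{CIL}, and it is done cell by cell, for
related triples, in \cite{CIS,GI2}.
\end{rem}

It remains to prove (i). The geodesic distance $\dg(p,q)$ is the
infimum of the lengths of the curves in $K$ from $p$ to $q$.

\begin{Thm}\label{metric}
For all $p,q\in K$ we have $d_D(p,q)=\dg(p,q)$.
\end{Thm}

\begin{proof}
Let $U_n(x)$ be the union of the $n$-cells containing $x$. It is a
closed neighborhood of $x$ in $K$, because the $n$-cells form a finite
closed cover of $K$.

We first show $\dg\le d_D$. Given $x\in K$, choose letters
$j_1,j_2,\dots$ such that $x\in F_{j_1\dots j_n}(K)$ for all $n$. The
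points $x_n=F_{j_1\dots j_n}(v_1)$ tend to $x$, and $x_{n+1}$ is either
$x_n$ or the midpoint of a side of an $n$-cell with endpoint $x_n$. So
the polygon $x_0x_1x_2\dots$ joins $v_1$ to $x$ within $K$, and its
length is at most $\sum_{n\ge0}2^{-n-1}a=a$. Any two points of $K$ are
therefore joined by a curve in $K$ of length at most $2a$. Applying the
maps $F_w$, we get
\[
\dg(x,y)\le2^{1-n}a\qquad\text{for }y\in U_n(x).
\]
By the triangle inequality, $g=\dg(\,\cdot\,,q)$ is continuous, and it
is $1$-Lipschitz on every segment contained in $K$. Hence $L(g)\le1$ by
\eqref{sides}, and $\dg(p,q)=g(p)-g(q)\le d_D(p,q)$.

For the converse, let $L(f)\le1$, let $\gamma:[0,1]\to K$ be a curve
from $p$ to $q$, and fix $n$. Put $t_0=0$ and, as long as $t_i<1$,
\[
t_{i+1}=\max\{t:\gamma(t)\in U_n(\gamma(t_i))\}>t_i .
\]
Write $p_i=\gamma(t_i)$, and let $C_i$ be an $n$-cell containing $p_i$
and $p_{i+1}$. The curve does not visit $C_i$ after time $t_{i+1}$, so
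the cells $C_i$ are distinct and the process ends with some $t_m=1$. By
($*$), for $0<i<m$ the point $p_i$ is a corner of both $C_{i-1}$ and
$C_i$. Thus every step from $p_i$ to $p_{i+1}$, except perhaps the
first and the last, goes from a corner of $C_i$ to a corner of $C_i$.
For these steps \eqref{sides} gives
$|f(p_{i+1})-f(p_i)|\le|p_{i+1}-p_i|$. It follows that
\[
|f(p)-f(q)|\le2\osc_n(f)+\sum_{i=0}^{m-1}|p_{i+1}-p_i|
\le2\osc_n(f)+\mathrm{length}(\gamma).
\]
Let $n\to\infty$, and then take the infimum over $\gamma$ and the
supremum over $f$.
\end{proof}

\begin{rem}\label{credit2}
Testing against a distance function is Connes' argument for manifolds.
The observation that a curve changes cells only at corners, and may be
compared with the chords between them, is the one used for geodesics in
\cite[Section 2.1]{LLL}; compare also \cite[Section 4]{GI2}.
\end{rem}

\section{Concluding remarks}

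\noindent We end with two comments on the hypotheses.
\begin{itemize}
\item[(i)] The definition in \cite{CIL} asks, literally, only that
$[D,M(f)]$ be densely defined and bounded. It has to be read as
including the invariance of $\dom D$, for otherwise the distance
formula is false. Indeed, let $f$ be a nonconstant function on $K$
obtained by composing a Cartesian coordinate with a Cantor staircase.
On every loop, $f$ is locally constant on an open set of full measure.
Its commutator with $D$ is therefore densely defined and zero, and the
multiples of $f$ would make some distances infinite.
\smallskip
\item[(ii)] The inequality $d_D\le\dg$ did not use self-similarity. It
used only finite closed covers of arbitrarily small mesh, in which
cells meet only at common corners and any two corners of a cell are
joined by a straight side. For curved sides, as in the harmonic gasket
of \cite{LS}, the comparison with chords would have to be replaced by a
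further argument.
\end{itemize}

\end{document}
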